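\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Bogomolov Inequalities for Schur Classes}
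\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semistable sheaves, Bogomolov inequality, Schur classes, toric varieties}
\subjclass[2020]{14D20, 14J60, 14M25, 32J27}

\begin{abstract}
We extend the Bogomolov inequality of Pavel, Ross and Toma from Schur polynomials
in K\"ahler classes to all Schur classes of ample globally generated vector bundles,
and to the Segre classes of all ample vector bundles. The extension has an explicit
correction term, whose constant is optimal for every rank and in every dimension at
least four. On smooth projective toric varieties no correction is needed: there every
Hodge-Riemann pair is a Bogomolov pair. We deduce boundedness of sheaves that are
semistable with respect to these Schur and Segre classes.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected complex projective manifold, or a connected compact K\"ahler
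manifold, of dimension $d\ge 2$. For a torsion-free sheaf $E$ of rank $r$ on $X$ put
\[
\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2 .
\]
Pavel, Ross and Toma \cite{PRT} study pairs $(\gamma,\eta)$ of positive classes of
bidegrees $(d-1,d-1)$ and $(d-2,d-2)$. They call $(\gamma,\eta)$ a
\emph{Hodge-Riemann pair} if the quadratic form $\xi\mapsto\xi^2\cdot\eta$ on
$(1,1)$-classes is negative definite on the hyperplane $\xi\cdot\gamma=0$. They call
it a \emph{Bogomolov pair} if $\Delta(E)\cdot\eta\ge0$ whenever $E$ is
$\gamma$-semistable. They conjecture that the first property implies the second.

The principal examples come from the Schur polynomial $s_\lambda(x_1,\dots,x_e)$ of a
partition $\lambda$ of $d-1$, together with
$s'_\lambda=\sum_i\partial s_\lambda/\partial x_i$. For $e\ge d-1$, evaluating
$(s_\lambda,s'_\lambda)$ on K\"ahler classes gives a Bogomolov pair
\cite[Theorem 5.1]{PRT}. Evaluating it on the Chern roots of an ample vector bundle
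$A$ gives a Hodge-Riemann pair \cite[Proposition 3.8]{PRT}; see also \cite{RT,LZ}.
For vector bundles the Bogomolov property is treated in \cite{PRT} only for Segre
classes, and for Chern classes of globally generated bundles. In both cases an upper
bound on the maximal slope of $A$ is assumed. The extension to all $\lambda$, and the
removal of the slope hypothesis, are proposed in \cite[Remarks 7.2 and 7.3]{PRT}.

We prove an inequality that holds for every $\lambda$ with no slope hypothesis. Set
\[
\kappa_r:=\sum_{1\le a<b\le r}(b-a)^2=\frac{r^2(r^2-1)}{12},
\]
and write $B\langle\alpha\rangle$ for the formal twist of a vector bundle $B$ by a
real $(1,1)$-class $\alpha$.

\begin{theorem}[proved in Section \ref{sec:schur}]\label{thm:main}
Suppose we are in one of the following situations.
\begin{enumerate}
\item[(a)] $X$ is compact K\"ahler,
$A=B_1\langle\alpha_1\rangle\oplus\dots\oplus B_k\langle\alpha_k\rangle$ for globally
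generated vector bundles $B_i$ and K\"ahler classes $\alpha_i$, and
$\beta=\sum_i c_1(B_i)$.
\item[(b)] $X$ is projective, $A$ is an ample globally generated vector bundle, and
$\beta=c_1(A)$.
\end{enumerate}
Let $\lambda$ be a partition of $d-1$ with at most $\rk A$ parts. Then every
$s_\lambda(A)$-semistable torsion-free sheaf $E$ of rank $r$ satisfies
\begin{equation}\label{eq:main}
\int_X\bigl(\Delta(E)+\kappa_r\,\beta^2\bigr)\cdot s'_\lambda(A)\ \ge\ 0 .
\end{equation}
\end{theorem}

If all the $B_i$ are trivial then $\beta=0$, and (a) is \cite[Theorem 5.1]{PRT}. For
Segre classes we can dispense with global generation.

\begin{theorem}[$\subset$ Theorem \ref{thm:segre}]\label{thm:segreintro}
Let $A$ be any ample vector bundle on a projective manifold $X$. Then every
$s_{d-1}(A)$-semistable torsion-free sheaf $E$ of rank $r$ satisfies
\[
\int_X\bigl(\Delta(E)+\kappa_r\,c_1(A)^2\bigr)\cdot s_{d-2}(A)\ \ge\ 0 .
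\]
\end{theorem}

On projective manifolds of dimension at most three the correction term can be omitted
\cite[Proposition 4.11]{PRT}. In every higher dimension its constant is the best
possible.

\begin{theorem}[proved in Section \ref{sec:sharp}]\label{thm:sharp}
Fix $d\ge4$, $e\ge d-1$, $r\ge2$ and $\kappa<\kappa_r$. Let $s_\lambda$ be either the
Chern class $c_{d-1}$ or the Segre class $s_{d-1}$. Then there exist a projective
$d$-fold $X$, an ample globally generated bundle $A$ of rank $e$, and an
$s_\lambda(A)$-semistable bundle $E$ of rank $r$ with
\[
\int_X\bigl(\Delta(E)+\kappa\,c_1(A)^2\bigr)\cdot s'_\lambda(A)<0 .
\]
\end{theorem}

So for Schur classes of vector bundles the conjectured inequality must be replaced by
\eqref{eq:main}. Example \ref{ex:slope} shows that a correction is needed even under
the slope hypothesis as it is stated in \cite[Theorem 7.1]{PRT}. We do not know
whether Theorem \ref{thm:main}(b) holds for all $\lambda$ without global generation.

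To prove Theorem \ref{thm:main} we write $(s_\lambda(A),s'_\lambda(A))$ as the
push-forward of a pair of polynomials in nef classes on a fibre bundle $p:Y\to X$,
built from the cones of Kempf--Laksov and Fulton--Lazarsfeld \cite{KL,FL}. Using these
cones is suggested in \cite[Remark 7.2]{PRT}. Our polynomials are dually Lorentzian in
the sense of Ross, S\"uss and Wannerer \cite{RSW}, so the analytic argument of
\cite{Chen,PRT} gives a Bogomolov inequality on $Y$. The sheaf $p^*E$ need not be
semistable, but we bound its instability by a variant of the Grauert--M\"ulich argument
(cf.\ \cite[Section 3.1]{HL}). The bound involves only the principal bundle underlying
$Y$, and not the fibre. This makes it independent of $\lambda$, and makes it vanish
when the $B_i$ are trivial.

\begin{center}
*
\end{center}

The conjecture is proved in \cite{PRT} for threefolds and for complex tori. By a
different method we establish it for a further class of manifolds of arbitrary
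dimension.

\begin{theorem}[proved in Section \ref{sec:toric}]\label{thm:toric}
On a smooth projective toric variety $X$, every Hodge-Riemann pair
$(\gamma,\eta)\in\Amp^{d-1}(X)\times\Amp^{d-2}(X)$ is a Bogomolov pair.
\end{theorem}

The sheaves here are not assumed to be equivariant. The theorem applies in particular
to $(s_\lambda(A),s'_\lambda(A))$ for every ample bundle $A$ of rank at least $d-1$
on $X$.

\begin{center}
*
\end{center}

Since the correction term depends on $E$ only through its rank, it does no harm in the
application to boundedness.

\begin{corollary}[$\subset$ Theorem \ref{thm:bounded}]
Let $A$ be an ample bundle of rank at least $d-1$ on a projective manifold $X$, and let
$\lambda$ be a partition of $d-1$. Assume that $A$ is globally generated or that
$s_\lambda$ is the Segre class. Then the $s_\lambda(A)$-semistable torsion-free sheaves
with given rank and Chern classes form a bounded set.
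\end{corollary}

\section{Set-up and notation}

\subsection{Algebraic and analytic set-ups}
In the algebraic set-up $X$ is projective, a \emph{divisor class} is an element of
$N^1(X)$, and it is \emph{positive} if it is ample. In the analytic set-up $X$ is
compact K\"ahler, a divisor class is any real $(1,1)$-class, and it is positive if it is
K\"ahler. In both set-ups a \emph{curve class} is an element of the dual space. It is
positive if it is strictly positive on all non-zero pseudoeffective divisor classes. In
the notation of \cite[Section 2]{PRT} the positive curve classes form
$\Amp^{d-1}(X)$, respectively $\mathcal K^{d-1}(X)$. More generally $\Amp^j(X)$ is the
interior of the cone of classes of codimension $j$ that are non-negative on all
$j$-dimensional subvarieties. We usually omit $\int_X$ from intersection numbers.

\subsection{Semistability}
A positive curve class $\gamma$ defines the slope
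$\mu_\gamma(E)=c_1(E)\cdot\gamma/\rk E$, and hence $\gamma$-(semi)stability of
torsion-free sheaves. Harder--Narasimhan filtrations exist \cite{GKP,Bruasse}. For a
fixed sheaf, semistability is a closed condition on $\gamma$, and stability is an open
condition \cite[Lemma 4.3]{PRT}.

Suppose $E$ has rank $r$ and is filtered with torsion-free factors $G_i$ of ranks
$r_i$. Additivity of the Chern character gives
\begin{equation}\label{eq:filtration}
\frac{\Delta(E)}{r}=\sum_i\frac{\Delta(G_i)}{r_i}-\frac1r\sum_{i<j}r_ir_j\,\xi_{ij}^2,
\qquad \xi_{ij}=\frac{c_1(G_i)}{r_i}-\frac{c_1(G_j)}{r_j}.
\end{equation}

\subsection{Characteristic classes}
The Chern roots of $B\langle\alpha\rangle$ are those of $B$ shifted by $\alpha$. The
roots of a formal direct sum are the roots of its summands. We index Schur polynomials
so that $s_{(1^j)}=c_j$, while $s_{(j)}=s_j$ is the complete symmetric polynomial,
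which defines the Segre class. The derived polynomials $s_\lambda^{(j)}$ are defined by
\begin{equation}\label{eq:derived}
s_\lambda(x_1+t,\dots,x_e+t)=\sum_j s^{(j)}_\lambda(x_1,\dots,x_e)\,t^j .
\end{equation}
Thus $s'_\lambda=s_\lambda^{(1)}$. Each $s_\lambda^{(j)}$ is a non-negative combination
of Schur polynomials (see \cite{RT}).

\subsection{Dually Lorentzian polynomials}
These are certain homogeneous polynomials with non-negative coefficients, introduced in
\cite{RSW}. We use only the following facts about them.
\begin{enumerate}
\item[(L1)] Schur polynomials are dually Lorentzian \cite{HMMS}. The class is closed
under products, and under the operators $\sum_j a_j\,\partial/\partial x_j$ with
constants $a_j\ge0$ \cite[Theorem 4.5, Propositions 4.9 and 5.6]{RSW}.
\item[(L2)] Let $q\ne0$ be dually Lorentzian of degree $n-2$, and let
$\theta_1,\dots,\theta_m$ be K\"ahler classes on a compact $n$-dimensional manifold.
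Then the form $\xi\mapsto\xi^2\cdot q(\theta_1,\dots,\theta_m)$ on real $(1,1)$-classes
has signature $(+,-,\dots,-)$ \cite[Theorem 1.5]{RSW}.
\end{enumerate}

\section{Weak Hodge-Riemann pairs}

\begin{definition}
A pair $(\gamma,\eta)$ of classes of bidegrees $(d-1,d-1)$ and $(d-2,d-2)$ is a
\emph{weak Hodge-Riemann pair} if
\begin{enumerate}
\item $\gamma$ is positive, and $\omega\eta$ is positive for every positive divisor
class $\omega$;
\item every divisor class $\xi$ with $\xi\cdot\gamma=0$ satisfies $\xi^2\cdot\eta\le0$.
\end{enumerate}
\end{definition}

In this case the form $\xi^2\cdot\eta$ has exactly one positive eigenvalue. Hence
$(\omega\eta,\eta)$ is also a weak Hodge-Riemann pair for every positive $\omega$. The
next lemma is the wall-crossing argument of \cite[Remark 4.10]{PRT}, with a correction
term.

\begin{lemma}\label{lem:wall}
Let $(\gamma_0,\eta)$ and $(\gamma_1,\eta)$ be weak Hodge-Riemann pairs and let
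$c\ge0$. If $\Delta(E)\cdot\eta\ge-c\,\kappa_{\rk E}$ holds for all $\gamma_0$-stable
sheaves $E$, then it holds for all $\gamma_1$-semistable sheaves $E$.
\end{lemma}

\begin{proof}
Put $\gamma_t=(1-t)\gamma_0+t\gamma_1$ for $t\in[0,1]$. We first check that
$(\gamma_t,\eta)$ is a weak Hodge-Riemann pair. Suppose $\xi^2\cdot\eta>0$. Fix a
positive $\omega$ and choose the sign of $\xi$ so that $\xi\omega\cdot\eta\ge0$. For
all $s\ge0$ we have $(\xi+s\omega)^2\cdot\eta>0$, so $(\xi+s\omega)\cdot\gamma_i\ne0$
for $i=0,1$. Hence $\xi\cdot\gamma_i>0$ for $i=0,1$, and so $\xi\cdot\gamma_t\ne0$.

We now prove the inequality for $\gamma_t$-semistable $E$, for all $t$ at once, by
induction on $r=\rk E$. We may assume that $E$ is not $\gamma_0$-stable; in particular
$r>1$. Let $t$ be the smallest parameter for which $E$ is $\gamma_t$-semistable. By
openness of stability, $E$ is not $\gamma_t$-stable. So $E$ is an extension of two
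$\gamma_t$-semistable torsion-free sheaves of equal slope and of ranks $r_1,r_2<r$.
Then $\xi_{12}^2\cdot\eta\le0$, and \eqref{eq:filtration} gives
\[
\frac{\Delta(E)\cdot\eta}{r}\ \ge\ -\frac c{12}\bigl(r_1^3-r_1+r_2^3-r_2\bigr)
\ \ge\ -\frac c{12}(r^3-r).\qedhere
\]
\end{proof}

Our analytic input is what the proof of \cite[Theorem 5.1]{PRT} yields when combined
with (L2); compare \cite[Remark 5.2]{PRT}.

\begin{proposition}\label{prop:split}
Let $\theta_0,\dots,\theta_m$ be K\"ahler classes on a compact $n$-dimensional manifold
$Y$. Let $q\ne0$ be dually Lorentzian of degree $n-2$ and put
$\Theta=q(\theta_1,\dots,\theta_m)$. Then $(\theta_0\Theta,\Theta)$ is a Bogomolov pair.
\end{proposition}

\begin{proof}
It is a Hodge-Riemann pair by (L2). Represent the $\theta_j$ by K\"ahler forms. Applying
(L2) to constant forms on a complex torus shows that the resulting pair of forms is a
Hodge-Riemann pair at each point of $Y$. So \cite[Proposition 4.16]{PRT}, which rests on
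the Hitchin--Kobayashi correspondence, gives the Bogomolov inequality for stable vector
bundles.

By \cite[Lemma 4.8]{PRT} it remains to treat a stable reflexive sheaf $E$. Its singular
set has codimension at least three. Take a modification $\rho:\hat Y\to Y$ that is an
isomorphism away from this set, with $\hat Y$ a K\"ahler manifold and
$\hat E=\rho^*E/\text{torsion}$ locally free. Replace each $\theta_j$ by
$\rho^*\theta_j+\varepsilon\hat\theta$, where $\hat\theta$ is K\"ahler. As in the proof
of \cite[Theorem 5.1]{PRT}, for small $\varepsilon>0$ the bundle $\hat E$ is stable with
respect to the resulting curve class, by \cite[Corollary 6.10]{Toma}. Apply the first
paragraph to $\hat E$, let $\varepsilon\to0$, and use $\rho_*\Delta(\hat E)=\Delta(E)$.
\end{proof}

\section{Pulling Back to Fibre Bundles}\label{sec:fibre}

In this section we work in either set-up and fix the following data.
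\begin{itemize}
\item A connected linear algebraic group $H$ and a holomorphic principal $H$-bundle
$P\to X$.
\item A connected projective manifold $Y_0$ with $H^1(Y_0,\cO)=0$, on which $H$ acts
algebraically. We let $p:Y=P\times^HY_0\to X$ be the associated bundle and put
$n=\dim Y$. We assume that $Y$ is projective, respectively K\"ahler.
\item A nef line bundle $L$ on $X$ such that $\ad(P)\otimes L$ is globally generated.
In the algebraic set-up it is enough that $\ad(P)\otimes L$ be nef. We put
$\beta=c_1(L)$.
\end{itemize}

\begin{proposition}\label{prop:gap}
Let $\Gamma$ be a positive curve class on $Y$ and let $E$ be a $p_*\Gamma$-semistable
torsion-free sheaf on $X$. Then consecutive slopes in the Harder--Narasimhan filtration
of $p^*E$ with respect to $\Gamma$ differ by at most $p^*\beta\cdot\Gamma$.
\end{proposition}

\begin{proof}
Otherwise there is a term $0\ne F\subsetneq p^*E$ of the filtration, with quotient $G$,
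such that
\begin{equation}\label{eq:biggap}
\mu_{\min,\Gamma}(F)>\mu_{\max,\Gamma}(G)+p^*\beta\cdot\Gamma .
\end{equation}
We will deduce that $\mu_\Gamma(F)\le\mu_\Gamma(p^*E)$, which is absurd.

\emph{Step 1: $F$ is constant along orbits.}
Differentiating sections of $p^*E$ along the fibres of $p$ gives an $\cO_Y$-linear map
$T_{Y/X}\otimes F\to G$. Compose it with the infinitesimal action
$p^*\ad(P)\to T_{Y/X}$ and twist by $L$ to obtain
\[
\phi:\ p^*(\ad(P)\otimes L)\otimes F\longrightarrow G\otimes p^*L .
\]
The source, taken modulo torsion, has minimal slope at least $\mu_{\min,\Gamma}(F)$. In
the globally generated case this holds because it is a quotient of a sum of copies of
$F$. In the nef case it holds because nef bundles have non-negative minimal slope, and
minimal slopes add under tensor product \cite[Theorem 4.2]{GKP}. So \eqref{eq:biggap}
forces $\phi=0$.

Trivialize $P$ over an open set $U\subset X$. Then $F$ becomes a saturated subsheaf
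$F_U\subset\pr_1^*E$ on $U\times Y_0$. Away from a nowhere dense analytic set $S$ it is
a subbundle of a vector bundle, with fibres $F_U(x,y)\subset E(x)$. For $(x,y)\notin S$,
the set of $g\in H$ with $(x,gy)\notin S$ is the complement of a proper analytic subset
of $H$, so it is connected. On this set the map $g\mapsto F_U(x,gy)$ has zero
differential, since $\phi=0$. Therefore
\begin{equation}\label{eq:invariant}
F_U(x,gy)=F_U(x,y)\qquad\text{whenever }(x,y),(x,gy)\notin S .
\end{equation}

\emph{Step 2: transfer to the product.}
A saturated subsheaf is determined by its restriction to the complement of a nowhere
dense analytic set. By \eqref{eq:invariant}, $F_U$ is therefore preserved by every map
$(x,y)\mapsto(x,g(x)y)$ with $g$ a local holomorphic map to $H$. The transition maps of
$Y$ have this form. Hence the sheaves $F_U$ also agree on overlaps when the sets
$U\times Y_0$ are glued by the identity. They define an $H$-invariant saturated subsheaf
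$F'\subset\pr_1^*E$ on $X\times Y_0$.

As $H^1(Y_0,\cO)=0$, there is a line bundle $M$ on $X$ such that
\[
\cN:=\pr_1^*M\otimes(\det F')^{-1}
\]
is a pull-back from $Y_0$. For general $y$, the restriction of $F'$ to $X\times\{y\}$ is
a subsheaf of $E$ with determinant $M$. Semistability of $E$ gives
\begin{equation}\label{eq:M}
c_1(M)\cdot p_*\Gamma\ \le\ \rk(F)\,\mu_{p_*\Gamma}(E)=\rk(F)\,\mu_\Gamma(p^*E).
\end{equation}

\emph{Step 3: comparison of determinants.}
The action of $H$ on $F'$ induces an action on $\cN$. For general $x$, the restriction
of $F'$ to $\{x\}\times Y_0$ is an invariant subsheaf of $E(x)\otimes\cO_{Y_0}$, where
$H$ acts trivially on $E(x)$. Its Pl\"ucker coordinates are invariant sections of
$\cN|_{\{x\}\times Y_0}$, and they are not all zero. The restriction map
\[
H^0(X\times Y_0,\cN)\longrightarrow H^0(\{x\}\times Y_0,\cN)
\]
is equivariant. It is bijective because $X$ is compact and connected and $\cN$ is a
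pull-back from $Y_0$. So $\cN$ has a non-zero $H$-invariant section.

By invariance, the restrictions of this section to the sets $U\times Y_0$ are compatible
with the transition maps of $Y$. They glue to a non-zero section of
$p^*M\otimes(\det F)^{-1}$. As $\Gamma$ is positive, we get
$c_1(F)\cdot\Gamma\le c_1(M)\cdot p_*\Gamma$. Together with \eqref{eq:M} this gives
$\mu_\Gamma(F)\le\mu_\Gamma(p^*E)$.
\end{proof}

\begin{theorem}\label{thm:push}
Let $q(x_1,\dots,x_m)$ be dually Lorentzian of degree $n-1$, and let
$\dot q=\sum_j a_j\,\partial q/\partial x_j$ with $a_j\ge0$. For nef divisor classes
$\theta_1,\dots,\theta_m$ on $Y$ put
\[
\gamma=p_*\,q(\theta_1,\dots,\theta_m),\qquad
\eta=p_*\,\dot q(\theta_1,\dots,\theta_m).
\]
Assume that $\gamma$ is positive, and that $\omega\eta$ is positive for every positive
divisor class $\omega$. Then every $\gamma$-semistable torsion-free sheaf $E$ of rank
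$r$ satisfies
\[
(\Delta(E)+\kappa_r\beta^2)\cdot\eta\ge0 .
\]
\end{theorem}

\begin{proof}
Fix a positive divisor class $\omega_0$ on $X$. We first show that $(\gamma,\eta)$ is a
weak Hodge-Riemann pair, using a product with $\P^1$ as in
\cite[Proposition 3.8]{PRT}. Let $\tau$ be the class of a point on $\P^1$. The class
\[
q(\theta_1+a_1\tau,\dots,\theta_m+a_m\tau)
=q(\theta_1,\dots,\theta_m)+\tau\,\dot q(\theta_1,\dots,\theta_m)
\]
on $Y\times\P^1$ defines a bilinear form $b$ on divisor classes. By (L2) and continuity,
$b$ has at most one positive eigenvalue. Suppose that a class $\xi$ on $X$ has
$\xi\cdot\gamma=0$ and $\xi^2\cdot\eta>0$. Then $b(\xi,\xi)>0$, so $b$ is negative
semidefinite on $\xi^\perp$. Also $b(\xi,\tau)=b(\tau,\tau)=0$, so $\tau$ lies in the
kernel of $b$. This contradicts $b(\omega_0,\tau)=\omega_0\cdot\gamma>0$.

Next fix $\delta>0$, put $\omega=\beta+\delta\omega_0$, and let $E$ be
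$\omega\eta$-stable of rank $r$. Choose a positive divisor class $\theta$ on $Y$. For
$\varepsilon>0$ put
\[
\Theta_\varepsilon=\dot q(\theta_1+\varepsilon\theta,\dots,\theta_m+\varepsilon\theta),
\qquad \omega_\varepsilon=p^*\omega+\varepsilon\theta,
\qquad \Gamma_\varepsilon=\omega_\varepsilon\Theta_\varepsilon .
\]
Since $p_*\Gamma_\varepsilon\to\omega\eta$, the sheaf $E$ is
$p_*\Gamma_\varepsilon$-stable for small $\varepsilon$. Let $G_i$ be the
Harder--Narasimhan factors of $p^*E$ with respect to $\Gamma_\varepsilon$, and let
$r_i=\rk G_i$. The polynomial $\dot q$ is non-zero, and it is dually Lorentzian by (L1).
So $\Delta(G_i)\cdot\Theta_\varepsilon\ge0$ by Proposition \ref{prop:split}. By (L2) and
Proposition \ref{prop:gap},
\[
\xi_{ij}^2\cdot\Theta_\varepsilon
\ \le\ \frac{(\xi_{ij}\cdot\Gamma_\varepsilon)^2}
{\omega_\varepsilon^2\cdot\Theta_\varepsilon}
\ \le\ (j-i)^2\,\frac{(p^*\beta\cdot\Gamma_\varepsilon)^2}
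{\omega_\varepsilon^2\cdot\Theta_\varepsilon}.
\]
Divide $\{1,\dots,r\}$ into consecutive blocks of sizes $r_i$. Elements of the $i$-th and
$j$-th blocks differ by at least $|j-i|$, so $\sum_{i<j}r_ir_j(j-i)^2\le\kappa_r$. We
insert these estimates into \eqref{eq:filtration}, which is the usual way to bound a
discriminant by Harder--Narasimhan slopes (cf.\ \cite{Langer,ZZ}). Letting
$\varepsilon\to0$ we obtain
\[
\Delta(E)\cdot\eta\ \ge\
-\kappa_r\frac{(\beta\omega\cdot\eta)^2}{\omega^2\cdot\eta}
\ \ge\ -\kappa_r\,\omega^2\cdot\eta .
\]
The last step uses $0\le\beta\omega\cdot\eta\le\omega^2\cdot\eta$.

By Lemma \ref{lem:wall}, the inequality
$\Delta(E)\cdot\eta\ge-\kappa_r\,\omega^2\cdot\eta$ holds for every $\gamma$-semistable
$E$ of rank $r$. Now let $\delta\to0$.
\end{proof}

\section{Schur and Segre Classes}\label{sec:schur}

Let $\lambda$ be a partition of $d-1$ with at most $e$ parts, and let
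$(\nu_1,\dots,\nu_l)$ be its conjugate. Fix a vector space $W$ of dimension $e+l$ and
subspaces $W_1\subset\dots\subset W_l$ with $\dim W_j=e+j-\nu_j$. Put
\[
\Omega=\{u\in\Hom(W,\C^e)\ :\ \dim(\ker u\cap W_j)\ge j\text{ for all }j\}.
\]
This is an irreducible $\GL_e$-invariant cone of codimension $d-1$. For a bundle
$\mathcal A$ of rank $e$, the associated subvariety $\Omega(\mathcal A)$ of the total
space of $\Hom(W,\mathcal A)$ has as its class the pull-back of $s_\lambda(\mathcal A)$
\cite{KL,FL}. The cone $\Omega$ is unirational. Indeed, the flags
$D_1\subset\dots\subset D_l$ with $\dim D_j=j$ and $D_j\subset W_j$ form a tower of
projective bundles, and $\Omega$ is the image of the vector bundle $\Hom(W/D_l,\C^e)$
over this tower.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (b) put $k=1$, $B_1=A$ and $\alpha_1=0$. In both cases let $e=\rk A$ and choose
exact sequences
\[
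0\to K_i\to V_i\otimes\cO_X\to B_i\to0
\]
with $V_i$ finite-dimensional vector spaces. We construct data to which
Theorem \ref{thm:push} applies.

\emph{The principal bundle.}
Fix $x_0\in X$. Let $\mathsf G=\prod_i\GL(V_i)$ and let $H\subset\mathsf G$ be the
stabilizer of the subspaces $K_i(x_0)$. It is parabolic, hence connected. Put
\[
P=\{(x,g)\in X\times\mathsf G\ :\ g_iK_i(x_0)=K_i(x)\text{ for all }i\},
\qquad L=\bigotimes_i\det B_i .
\]
Then $\ad(P)$ is the direct sum over $i$ of the bundles of endomorphisms of $V_i$ that
preserve $K_i$. The $i$-th summand is the sum of its subbundles $\Hom(V_i,K_i)$ and
$\Hom(B_i,V_i)$. The bundles
\[
K_i\otimes\det B_i\cong\Lambda^{\rk K_i-1}K_i^\vee,\qquad
B_i^\vee\otimes\det B_i\cong\Lambda^{\rk B_i-1}B_i
\]
are globally generated, and so is each $\det B_j$. Hence $L$ is nef,
$\ad(P)\otimes L$ is globally generated, and $c_1(L)=\beta$.

\emph{The fibre.}
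Let $\Pi_i$ be the projective space of lines in $R_i=\Hom(W,V_i)\oplus\C^{d+1}$. Let
$m_i\ge d$ be its dimension and $\zeta_i$ its hyperplane class, and put
$\Pi=\prod_i\Pi_i$. There is a surjection of vector bundles
\[
\mathrm{ev}:\ X\times\bigoplus_iR_i\longrightarrow\Hom\Bigl(W,\bigoplus_iB_i\Bigr)
\]
which ignores the summands $\C^{d+1}$. The preimage of $\Omega(\bigoplus_i B_i)$ is
reduced, has codimension $d-1$, and is invariant under rescaling each $R_i$. So it
defines a subvariety $Z\subset X\times\Pi$ of codimension $d-1$. Equivalently, $Z$ is
the scheme-theoretic preimage of $\Omega(\mathcal A)$ under the tautological section of
$\Hom(W,\mathcal A)$, where $\mathcal A=\bigoplus_iB_i\boxtimes\cO_{\Pi_i}(1)$.
Therefore
\begin{equation}\label{eq:Z}
[Z]=s_\lambda\Bigl(\bigoplus_iB_i\langle\zeta_i\rangle\Bigr).
\end{equation}

Let $Z_0\subset\Pi$ be the fibre of $Z$ over $x_0$. It is the image of a non-empty open
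subset of the product of $\Omega$ with a vector space, so it is irreducible and
unirational. The group $\mathsf G$ acts on $\Pi$ through the $V_i$, and $H$ preserves
$Z_0$. The map $((x,g),z)\mapsto(x,gz)$ identifies $P\times^HZ_0$ with $Z$.

Let $Y_0\to Z_0$ be an $H$-equivariant projective resolution. Then $H^1(Y_0,\cO)=0$ by
unirationality. The manifold $Y=P\times^HY_0$ maps bimeromorphically onto $Z$, so
$n=\dim Y=1+\sum_im_i$. Also $Y$ is a closed submanifold of the product of $X$ with the
projective manifold $\mathsf G\times^HY_0$. Hence $Y$ is K\"ahler, and it is projective
if $X$ is.

\emph{The polynomial.}
Put
\[
q(x_1,y_1,\dots,x_k,y_k)=\prod_{i=1}^k s_{m_i}(x_i,y_i)
=\prod_{i=1}^k\bigl(x_i^{m_i}+x_i^{m_i-1}y_i+\dots+y_i^{m_i}\bigr).
\]
It has degree $n-1$ and is dually Lorentzian by (L1). For $0\le j\le m_i$ we have
\[
\int_{\Pi_i}\zeta_i^j\,s_{m_i}(\zeta_i,y_i)=y_i^j .
\]
So multiplying \eqref{eq:Z} by $q(\zeta,y)$ and integrating over $\Pi$ replaces each
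$\zeta_i$ by $y_i$. That is,
$p_*\,q(\zeta,y)=s_\lambda(\bigoplus_iB_i\langle y_i\rangle)$ as polynomials in the
$y_i$. Apply powers of $\partial=\sum_i\partial/\partial y_i$ and substitute
$y_i=\alpha_i$ to get
\begin{equation}\label{eq:pushschur}
p_*\bigl((\partial^jq)(\zeta,p^*\alpha)\bigr)=j!\,s_\lambda^{(j)}(A)
\qquad(j\ge0).
\end{equation}
The classes $\zeta_i$ and $p^*\alpha_i$ are nef on $Y$. With $\dot q=\partial q$, the
pair $(\gamma,\eta)$ of Theorem \ref{thm:push} is thus $(s_\lambda(A),s'_\lambda(A))$.

\emph{Positivity.}
Write $A=A_0\langle\omega_0\rangle$ for a small positive divisor class $\omega_0$. In
case (a) we choose it so that all $\alpha_i-\omega_0$ are K\"ahler. In case (b) we
choose it rational with $A_0$ ample. For any positive $\omega$, \eqref{eq:derived} gives
\[
s_\lambda(A)=\sum_js_\lambda^{(j)}(A_0)\,\omega_0^j,\qquad
\omega\,s'_\lambda(A)=\sum_jj\,s_\lambda^{(j)}(A_0)\,\omega\,\omega_0^{j-1}.
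\]
Every term is non-negative on pseudoeffective divisor classes. In case (a) this follows
from \eqref{eq:pushschur} applied to $A_0$. In case (b) it follows from the
Fulton--Lazarsfeld positivity theorem \cite{FL}, and only ampleness is used. The terms
with $j=d-1$ are positive, because $s_\lambda^{(d-1)}=s_\lambda(1,\dots,1)>0$. So both
sums are positive curve classes, and Theorem \ref{thm:push} gives \eqref{eq:main}.
\end{proof}

\begin{theorem}\label{thm:segre}
Let $A$ be an ample vector bundle on a projective manifold $X$, and let
$\alpha\in N^1(X)$ be nef. Then every $s_{d-1}(A\langle\alpha\rangle)$-semistable
torsion-free sheaf $E$ of rank $r$ satisfies
\[
\bigl(\Delta(E)+\kappa_r\,c_1(A)^2\bigr)\cdot s_{d-2}(A\langle\alpha\rangle)\ge0 .
\]
\end{theorem}

\begin{proof}
Let $e=\rk A$. Take for $P$ the frame bundle of $A$, and put $Y=\P(A)$ and $L=\det A$.
Then $\ad(P)\otimes L\cong A\otimes\Lambda^{e-1}A$ is nef. Take $q=x^{n-1}$,
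$\dot q=x^{n-2}$ and $\theta_1=c_1(\cO_{\P(A)}(1))+p^*\alpha$. The push-forwards are
$\gamma=s_{d-1}(A\langle\alpha\rangle)$ and $\eta=s_{d-2}(A\langle\alpha\rangle)$. They
have the required positivity because $\theta_1$ is ample. Apply Theorem \ref{thm:push}.
\end{proof}

\section{Optimality of the Correction Term}\label{sec:sharp}

We use three standard facts.
\begin{itemize}
\item Let $\ell$ be a very ample class on a projective manifold $X_0$ and let $m\ge1$.
There are a finite surjection $f:X\to X_0$ from a projective manifold and an ample
globally generated line bundle $N$ on $X$ with $c_1(N)=f^*\ell/m$ \cite{BG}. One pulls
back a general projective embedding by the $m$-th power map of the coordinates.
\item Semistability with respect to an ample divisor is preserved by finite pull-back
\cite[Lemma 3.2.2]{HL}.
\item An irreducible homogeneous bundle is semistable for every polarization, because
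its maximal destabilizing subsheaf is invariant.
\end{itemize}
On the Grassmannian $\Gr(2,v)$ of planes in $\C^v$ we write the tautological sequence as
$0\to U^\vee\to\cO^{v}\to Q\to0$ and put $h=c_1(U)$. Note that $c_j(Q)=s_j(U)$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
On $\Gr(2,4)$ the class $\sigma=c_2(Q)$ is represented by the $\P^2$ of planes that
contain a fixed vector. On this $\P^2$ we have $U\cong\cO\oplus\cO(1)$. So the rank $r$
bundle $E_0=S^{r-1}U$ restricts to $\bigoplus_{a=0}^{r-1}\cO(a)$, and
\begin{equation}\label{eq:plane}
h^2\cdot\sigma=1,\qquad \Delta(E_0)\cdot\sigma=-\kappa_r .
\end{equation}
Pull everything back to $X_0=\Gr(2,4)\times\P^{d-4}$. Let $h'$ be the hyperplane class
of the second factor and put $\ell=h+h'$. Let $B=Q$ in the Chern case and $B=U$ in the
Segre case, and set
\[
A_t=(B\oplus\cO^{e-2})\langle t\ell\rangle\qquad(t>0).
\]
The polynomial $s'_\lambda$ is a positive multiple of $c_{d-2}$, respectively $s_{d-2}$.
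In both cases
\[
s'_\lambda(A_t)=a_2\,\sigma\,(t\ell)^{d-4}+a_1\,h\,(t\ell)^{d-3}+a_0\,(t\ell)^{d-2}
\]
with positive constants $a_j$. By \eqref{eq:plane},
\[
\lim_{t\to0}\ t^{4-d}\bigl(\Delta(E_0)+\kappa\,c_1(A_t)^2\bigr)\cdot s'_\lambda(A_t)
=a_2(\kappa-\kappa_r)<0 .
\]
Fix $t=1/m$ so small that this intersection number is negative, and take $f$ and $N$ as
above. The bundle $A=f^*(B\oplus\cO^{e-2})\otimes N$ is ample and globally generated, and
its Chern classes are the pull-backs of those of $A_t$. The rational positive curve
class $s_\lambda(A_t)$ is proportional to $(ah+bh')^{d-1}$ for some positive integers
$a,b$. Since $E_0$ is irreducible homogeneous, $E=f^*E_0$ is $s_\lambda(A)$-semistable.
\end{proof}

\begin{example}\label{ex:slope}
In \cite[Theorem 7.1]{PRT} it is stated that $(c_{d-1}(A),c_{d-2}(A))$ is a Bogomolov
pair if $A$ is ample, globally generated, of rank at least $d-1$, and satisfies
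$c_d(A)>\mu_{\max,c_{d-1}(A)}(A)$. The proof writes $A$ as the quotient of a trivial
bundle by a subbundle $K$, and uses this inequality with $\mu_{\max}(K^\vee)$ in place of
$\mu_{\max}(A)$. We show that the hypothesis on $\mu_{\max}(A)$ is not sufficient.

Take $f:X\to\Gr(2,5)$ and $N$ as above with $\nu:=c_1(N)=f^*h/6$, so $d=6$. Put
$V=H^0(X,N)^\vee$ and $R=(V\otimes\cO)/N^{-1}$. Consider the subbundles
\[
K:=f^*U^\vee\otimes N^{-1}\ \subset\ \C^5\otimes N^{-1}\ \subset\ \C^5\otimes V\otimes\cO .
\]
The quotient $A_0$ of the last bundle by $K$ is globally generated, has rank at least
$5$, and fits into an exact sequence
\[
0\to f^*Q\otimes N^{-1}\to A_0\to R^{\oplus5}\to0 .
\]
Its Chern classes are
\begin{equation}\label{eq:A0}
c_i(A_0)=s_i(K^\vee)=\sum_{j}\binom{i+1}{i-j}f^*s_j(U)\,\nu^{i-j}.
\end{equation}
In particular $\gamma=c_5(A_0)$ is a positive multiple of $f^*h^5$. The bundle
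$f^*Q\otimes N^{-1}$ is $\gamma$-semistable of slope $\nu\cdot\gamma$. Subsheaves of $R$
have degree at most $\nu\cdot\gamma$, because $R$ is globally generated with
$c_1(R)=\nu$. Comparing the coefficients in \eqref{eq:A0} for $i=5$ and $i=6$, we get
\[
\mu_{\max,\gamma}(A_0)\le\nu\cdot\gamma<c_6(A_0).
\]
On $\Gr(2,5)$, Pieri's rule shows that $\Delta(U)=3h^2-4s_2(U)$ has intersection numbers
$-1$, $1$ and $3$ with $h\,s_3(U)$, $h^2s_2(U)$ and $h^4$. So, with $t=1/6$,
\[
\Delta(f^*U)\cdot c_4(A_0)=\deg(f)\,(-5t+10t^2+30t^3+15t^4)<0,
\]
although $f^*U$ is $\gamma$-semistable. Finally, twist $A_0$ by $\nu/m$ with $m\gg0$, and
realize the twist on a further cover by an ample globally generated line bundle. The
resulting bundle is ample and globally generated. Its class $c_5$ is still proportional
to the pull-back of $h^5$, and both strict inequalities persist.
\end{example}

\section{Toric Varieties}\label{sec:toric}

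Let $X$ be a smooth projective toric variety with torus $T$ and invariant prime divisors
$D_\rho$. Let $(\gamma,\eta)\in\Amp^{d-1}(X)\times\Amp^{d-2}(X)$ be a Hodge-Riemann pair.
Being a Hodge-Riemann pair is an open condition, so by Lemma \ref{lem:wall} we may assume
that $\gamma$ is rational. We first reduce to equivariant sheaves by Langton's method
\cite{Langton}, following \cite[Theorem 2.B.1]{HL}.

\begin{lemma}\label{lem:langton}
For every $\gamma$-semistable torsion-free sheaf $E$ there is a $T$-equivariant
$\gamma$-semistable reflexive sheaf $E'$ of the same rank with
$\Delta(E')\cdot\eta\le\Delta(E)\cdot\eta$.
\end{lemma}

\begin{proof}
The class $\Delta(E)-\Delta(E^{\vee\vee})$ is effective, so we may pass to the double
dual at any stage. Write $T=T_1\times\dots\times T_d$ with $T_j=\C^*$. Suppose $E$ is
reflexive and equivariant for $T'=T_1\times\dots\times T_{j-1}$. It suffices to find a
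semistable $(T'\times T_j)$-equivariant sheaf with the same Chern character.

The pull-back of $E$ by the action map $X\times T_j\to X$ is equivariant for the action
$(t',s)\cdot(x,z)=(t'sx,s^{-1}z)$ of $T'\times T_j$. Extend it to an equivariant
reflexive sheaf $\cE^0$ on $X\times\mathbb A^1$. This sheaf is flat over $\mathbb A^1$,
and its fibre $\cE^0_0$ over $z=0$ is torsion-free. Its other fibres are translates of
$E$, so they are semistable.

If $\cE^i_0$ is unstable, let $F_i$ be its maximal destabilizing subsheaf and $G_i$ the
quotient, and put $\cE^{i+1}=\ker(\cE^i\to G_i)$. By uniqueness $F_i$ is invariant, so
$\cE^{i+1}$ is equivariant. There is an exact sequence
\[
0\to G_i\to\cE^{i+1}_0\to F_i\to0,
\]
so $\cE_0^{i+1}$ is torsion-free. We must show that this process stops.

Suppose it does not. The sequence gives $\mu_\gamma(F_{i+1})\le\mu_\gamma(F_i)$, with
strict inequality if $F_{i+1}\cap G_i\ne0$. These slopes exceed $\mu_\gamma(E)$, and they
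lie in a discrete set because $\gamma$ is rational. So for large $i$ they are constant and
$G_i\subset G_{i+1}$. The ranks and degrees of the $G_i$ are then eventually constant.
Since $\gamma$ is positive, from that point on the inclusions are isomorphisms in
codimension one. The $G_i$ then increase inside their common double dual, so they
stabilize.

After renumbering we may assume $G_i=G_0$ for all $i$. This means that multiplication by
$z$ gives isomorphisms $\cE^i/\cE^{i+1}\to\cE^{i+1}/\cE^{i+2}$. Hence $\cE^0/\cE^m$ is
flat over $\C[z]/(z^m)$, with fibre $G_0$, for every $m$. The connected component of the
relative Quot scheme of $\cE^0$ through $G_0$ is proper over $\mathbb A^1$, so it
surjects onto $\mathbb A^1$. Thus a translate of $E$ has a quotient of slope
$\mu_\gamma(G_0)<\mu_\gamma(E)$, a contradiction.
\end{proof}

In the next proof a balanced inner product on a single fibre takes the place of a
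Hermitian-Einstein metric. Such inner products were attached to stable toric bundles by
Klyachko \cite{Kl2}. They are used for a related quadratic inequality on hyperplane
arrangements in \cite{dBP}.

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Let $E$ be $\gamma$-semistable of rank $r$. We show $\Delta(E)\cdot\eta\ge0$ by induction
on $r$. By Lemma \ref{lem:langton} we may assume that $E$ is equivariant and reflexive.
If $E$ is not stable, the claim follows from \eqref{eq:filtration}, the Hodge-Riemann
property and the inductive hypothesis. So assume that $E$ is stable.

By \cite{Kl1,Perling}, $E$ is described by an $r$-dimensional vector space $V$ with a
finite decreasing filtration $V^\rho(j)$ for each $\rho$. After twisting $E$ we may assume
that $V^\rho(0)=V$ for all $\rho$. Each subspace $V'\subset V$ defines a subsheaf of rank
$\dim V'$ with first Chern class
\[
\sum_\rho\sum_{j\ge1}\dim(V'\cap V^\rho(j))\,D_\rho .
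\]
Moreover, summing over ordered pairs,
\begin{equation}\label{eq:ch2}
2\ch_2(E)=\sum_{\rho,\rho'}n_{\rho\rho'}D_\rho D_{\rho'},\qquad
n_{\rho\rho'}=\sum_{j,k\ge1}\dim\bigl(V^\rho(j)\cap V^{\rho'}(k)\bigr).
\end{equation}
To see this, recall that $H^*_T(X)$ is the Stanley--Reisner ring of the fan. So a class in
$H^4_T(X)$ is determined by its restrictions to the charts of the two-dimensional cones.
On the chart of the cone spanned by $\rho$ and $\rho'$, a basis adapted to both
filtrations splits $E$ as $\bigoplus_i\cO(a_iD_\rho+a'_iD_{\rho'})$. There
\eqref{eq:ch2} holds equivariantly, since $n_{\rho\rho'}=\sum_ia_ia_i'$ and
$n_{\rho\rho}=\sum_ia_i^2$.

Give each subspace $V^\rho(j)$, $j\ge1$, the positive rational weight
$w_\rho=D_\rho\cdot\gamma$. Stability of $E$ implies
\[
\frac1{\dim V'}\sum_{\rho,\,j\ge1}w_\rho\dim(V'\cap V^\rho(j))
<\frac1r\sum_{\rho,\,j\ge1}w_\rho\dim V^\rho(j)\qquad(0\ne V'\subsetneq V).
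\]
This is Mumford's criterion for the weighted configuration of subspaces to be stable under
$\mathrm{SL}(V)$. By the Kempf--Ness theorem \cite{KN} (see also \cite{Kl2}) there is a
Hermitian inner product on $V$ for which
\begin{equation}\label{eq:balanced}
\sum_\rho w_\rho\Phi_\rho\ \text{ is a multiple of the identity}.
\end{equation}
Here $\Phi_\rho$ is the sum over $j\ge1$ of the orthogonal projections onto $V^\rho(j)$.

The trace of a product of two orthogonal projections is at least the dimension of the
intersection of their images, with equality if the images are nested. Hence
$\tr(\Phi_\rho\Phi_{\rho'})\ge n_{\rho\rho'}$, with equality for $\rho=\rho'$. For
$\rho\ne\rho'$ the class $D_\rho D_{\rho'}$ is effective, so
$D_\rho D_{\rho'}\cdot\eta\ge0$. Now $c_1(E)=\sum_\rho\tr(\Phi_\rho)D_\rho$ and
$\Delta(E)=c_1(E)^2-2r\ch_2(E)$. Therefore
\[
\Delta(E)\cdot\eta\ \ge\ \sum_{\rho,\rho'}
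\bigl(\tr\Phi_\rho\,\tr\Phi_{\rho'}-r\tr(\Phi_\rho\Phi_{\rho'})\bigr)
D_\rho D_{\rho'}\cdot\eta
\ =\ -r\sum_a\xi_a^2\cdot\eta .
\]
Here $\xi_a=\sum_\rho\tr(\Phi_\rho u_a)D_\rho$, and $u_a$ runs through an orthonormal
basis of the trace-free Hermitian endomorphisms of $V$. By \eqref{eq:balanced} we have
$\xi_a\cdot\gamma=0$. So $\xi_a^2\cdot\eta\le0$ for all $a$, which finishes the proof.
\end{proof}

\section{Boundedness}

We adapt the proof of \cite[Theorem 8.4]{PRT}, which goes back to
\cite[Proposition 6.3]{GT}. A uniform lower bound on discriminants is all that it needs.

\begin{theorem}\label{thm:bounded}
Let $X$ be projective with an integral ample class $h$. Let $A$ be an ample bundle of rank
at least $d-1$, and let $\lambda$ be a partition of $d-1$. Assume that $A$ is globally
generated or that $\lambda=(d-1)$. Then the torsion-free sheaves with given rank and Chern
classes that are $s_\lambda(A\langle th\rangle)$-semistable for some $t\ge0$ form a
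bounded set.
\end{theorem}

\begin{proof}
Let $r$ be the given rank, and put
\[
\gamma_t=(1+t)^{1-d}s_\lambda(A\langle th\rangle),\qquad
\eta_t=(1+t)^{2-d}s'_\lambda(A\langle th\rangle).
\]
These classes extend continuously to $t=\infty$, where they are positive multiples of
$h^{d-1}$ and $h^{d-2}$. They form a Hodge-Riemann pair for each $t\in[0,\infty]$ by
\cite[Proposition 3.8]{PRT}. Fix a norm on $N^1(X)$. By compactness there is $c>0$,
independent of $t$, such that
\begin{equation}\label{eq:coercive}
\xi\cdot\gamma_t=0\ \Longrightarrow\ -\xi^2\cdot\eta_t\ge c\,\|\xi\|^2 .
\end{equation}
By Theorems \ref{thm:main} and \ref{thm:segre} there is a constant $C$ such that, for all
$t<\infty$,
\begin{equation}\label{eq:lower}
\Delta(G)\cdot\eta_t\ge-C\quad
\text{for every $\gamma_t$-semistable $G$ of rank at most $r$.}
\end{equation}

Let $E$ be in our set. Below, ``bounded'' means bounded independently of $E$. Suppose $E$
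has a filtration whose factors $G_i$ are $\gamma_t$-semistable and have bounded first
Chern classes. For a suitable $t$ the trivial filtration is one. Let $t'\ge t$ be maximal
such that all the $G_i$ are semistable throughout $[t,t']$.

If $t'<\infty$, then by openness of stability some $G_i$ is an extension of
$\gamma_{t'}$-semistable sheaves $G'$ and $G''$ of equal slope and smaller rank. Put
$\xi=c_1(G')/\rk G'-c_1(G'')/\rk G''$. Apply \eqref{eq:filtration} first to $E$ and then
to this $G_i$, and intersect with $\eta_{t'}$. The class $\Delta(E)$ is fixed and the
$\xi_{ij}$ are bounded, so \eqref{eq:lower} bounds $-\xi^2\cdot\eta_{t'}$ from above. By
\eqref{eq:coercive}, $\xi$ is bounded. So the refined filtration has
$\gamma_{t'}$-semistable factors with bounded first Chern classes.

After at most $r-1$ refinements we reach $t'=\infty$. Then $E$ is filtered by
$h^{d-1}$-semistable sheaves of bounded slope, so $\mu_{\max,h^{d-1}}(E)$ is bounded
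above. The conclusion follows from \cite[Theorem 3.3.7]{HL}.
\end{proof}

\end{document}
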